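\documentclass[12pt,a4paper]{article}
\usepackage{enumerate}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\underline{r}}

\begin{document}
\title{Berry's conjecture for bandits with exponential rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Bayesian two-armed bandit with exponentially distributed
rewards, independent gamma priors and a finite horizon. We prove that
the arm with the smaller prior weight is the only optimal first choice
whenever its mean is at least that of the other arm. This holds for all
horizons and all prior parameters, and settles the exponential case of a
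conjecture made by Berry for Bernoulli rewards and extended by Yu to
exponential families. More precisely, the break-even mean of the less
known arm increases strictly with its weight. The proof rests on an
identity which separates the advantage of one arm over the other into
two first-passage functionals.
\end{abstract}

\section{Introduction}

Consider two sources of rewards, called arms. Given its parameter
$\theta_i$, arm $i$ produces independent exponential rewards with mean
$1/\theta_i$. The arms are independent, and $\theta_1,\theta_2$ have the
prior densities $\pi_{s,a}$ and $\pi_{t,b}$, where
\[
\pi_{s,a}(\theta)=\frac{s^{a+1}}{\Gamma(a+1)}\,\theta^{a}{\rm e}^{-s\theta},
\qquad s,a>0.
\]
We call $\omega=(s,a;t,b)$ the state, $a$ and $b$ the weights, and
$x=s/a$ and $y=t/b$ the means. The means are the expected rewards of one
pull, and the arm with the smaller weight is the less known one. When it
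is convenient to display the means we write $\omega=[x,a;y,b]$. A reward
$\xi$ from arm~1 changes $(s,a)$ into $(s+\xi,a+1)$, so a pull of arm~1
acts on functions of the state by
\begin{equation}\label{P}
P_1f(\omega)=(a+1)s^{a+1}\int_s^\infty f(u,a+1;t,b)\,u^{-a-2}\,du .
\end{equation}
The operator $P_2$ is defined in the same way.

The problem is to allocate $n$ pulls sequentially so as to attain
\begin{equation}\label{TAB}\tag{*}
V_n(\omega):=\sup\E_\omega\big(\xi_1+\dots+\xi_n\big),
\end{equation}
where $\xi_k$ is the $k$th reward and the supremum is over all
non-anticipating strategies. We have $V_0=0$ and $V_n=V_n^1\vee V_n^2$,
with $V^1_n=x+P_1V_{n-1}$ and $V^2_n=y+P_2V_{n-1}$. Thus the first pull
is decided by the sign of the advantage $\Delta_n:=V_n^1-V_n^2$. Put
$f^\pm=(\pm f)\vee0$. Since
$V_{n-1}=V^2_{n-1}+\Delta_{n-1}^+=V^1_{n-1}+\Delta_{n-1}^-$ and
$P_1P_2=P_2P_1$, one obtains the recursion of Berry \cite{B},
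\begin{equation}\label{berry}
\Delta_1=x-y,\qquad
\Delta_n=P_1\Delta_{n-1}^+-P_2\Delta_{n-1}^-\quad(n\geq2).
\end{equation}

If two arms promise the same immediate reward, one expects the less
known arm to be preferable, because more can be learned from it:
\begin{equation}\label{conj}
x=y\ \text{ and }\ a<b\quad\Longrightarrow\quad\Delta_n(\omega)\geq0 .
\end{equation}
Berry \cite{B} conjectured this in 1972 for Bernoulli rewards. Yu
\cite[Section~8]{Y} proposed the same statement for exponential families
with conjugate priors, of which our model is one of the standard
examples. See also the discussion in \cite{Y2}.

For geometric discounting over an infinite horizon, the index theorem of
Gittins and Jones \cite{GJ} reduces the question to one arm at a time.
Gittins and Wang \cite{GW} showed for several families that, at a fixed
mean, the index decreases with the weight; see also Yao \cite{Yao}. The
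result closest to ours is due to Yu \cite{Y}. He proved for all
conjugate exponential families that, at fixed means, the value $V_n$
decreases in each weight. He deduced the corresponding monotonicity of
the break-even value when the second arm is completely known. If both
arms are unknown and the horizon is finite, there is no index theorem
(see Berry and Fristedt \cite{BF} for background). Moreover, the
monotonicity of the value does not give \eqref{conj}, since both $V^1_n$
and $V^2_n$ grow when a weight is reduced.

We prove \eqref{conj} for problem \eqref{TAB}, with strict inequality
for every $n\geq2$. In fact, we extend the monotonicity of the break-even
value to the case in which the competing arm is unknown and has any
larger weight. The argument uses the lack of memory and the scale
invariance of exponential rewards. It does not cover Berry's original
Bernoulli case.

The idea is as follows. Removing from an arm some prior observations of
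value $z$ pushes its posterior mean away from $z$. This favours the arm,
provided that the relevant later decisions are all taken at means above
$z$. One would like to take $z=x$, but the less known arm might later be
used at a mean below $x$. We show that it cannot be used below
$xb/(b+1)$, and that the gain from reducing its weight is large enough
to pay for this gap.

Section \ref{sec:ratio} contains the theorem. Two tools are developed in
Sections \ref{sec:F} and \ref{sec:gamma}, and the proof, an induction on
the horizon, occupies Sections \ref{sec:floor} and \ref{sec:weights}.
Section \ref{sec:ex} gives some examples.

\section{Main results}

\subsection{The break-even ratio}\label{sec:ratio}

Write $\Delta_n=U_n-W_n$, where $U_1=x$, $W_1=y$ and
\[
U_n=P_1\Delta_{n-1}^+,\qquad W_n=P_2\Delta_{n-1}^-\qquad(n\geq2).
\]
Interchanging the arms interchanges $U_n$ and $W_n$. Partial derivatives
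always refer to the variables $s,a,t,b$.

\begin{lemma}\label{lem:reg}
The functions $U_n,W_n$ are continuously differentiable on
$(0,\infty)^4$ and homogeneous of degree one in $(s,t)$. They satisfy
$0<U_n\leq x$, $0<W_n\leq y$ and
\[
\partial_sU_n>0\geq\partial_sW_n,\qquad
\partial_aU_n\leq0\leq\partial_aW_n .
\]
There is a positive, continuously differentiable function $r_n(a,b)$
such that $\Delta_n[x,a;y,b]$ has the sign of $x-r_n(a,b)y$. Moreover,
$r_n(a,b)r_n(b,a)=1$.
\end{lemma}

\begin{proof}
For $n=1$ the claims are clear, with $r_1=1$. If $\eta$ is a standard
exponential variable, then
\[
U_n(\omega)=\E\,\Delta_{n-1}^+\big(s{\rm e}^{\eta/(a+1)},a+1;t,b\big),
\]
and similarly for $W_n$. By induction, at a given $\omega$ the integrand
is continuously differentiable in the state for all but at most one
value of $\eta$. Also by induction, $s\partial_s\Delta_{n-1}$,
$t\partial_t\Delta_{n-1}$, $\partial_a\Delta_{n-1}$ and
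$\partial_b\Delta_{n-1}$ are $O(s+t)$, locally uniformly in $(a,b)$.
Since $(1+\eta){\rm e}^{\eta/(a+1)}$ is integrable, we may differentiate
under the expectation, and these bounds persist. The smoothness, the
homogeneity and the inequalities follow.

In particular, $\Delta_n$ is strictly increasing in $s$. As
$s\downarrow0$ we have $U_n\to0$, while $W_n$ stays away from zero. Hence
$\Delta_n<0$ for small $s/t$ and, by symmetry, $\Delta_n>0$ for large
$s/t$. The implicit function theorem and the symmetry give the claims on
$r_n$.
\end{proof}

We call $r_n$ the break-even ratio. Note that $r_n(b,b)=1$.

\begin{thm}\label{thm:main}
Let $n\geq2$.
\begin{enumerate}[(a)]
\item For every $b>0$ the function $a\mapsto r_n(a,b)$ is strictly
increasing on $(0,b]$. In particular, if $a<b$ and $x\geq y$, then
$\Delta_n[x,a;y,b]>0$, so every optimal strategy for \eqref{TAB} begins
with arm~1.
\item For every $a>0$ the function $b\mapsto b\,(1/r_n(a,b)-1)$ is
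non-decreasing on $[a,\infty)$.
\item If $a\leq b$ and $1\leq k<n$, then
$r_{n-k}(a+k,b)\geq\frac{b}{b+1}\,r_n(a,b)$.
\end{enumerate}
\end{thm}

To set up the induction, let $\rr_1=1$ and
\[
\rr_n(a,b):=\min_{1\leq k<n}r_{n-k}(a+k,b)\qquad(n\geq2).
\]
The last term in the minimum equals one, so $\rr_n\leq1$. Put
\[
\ell^1_n(\omega):=y\,\rr_n(a,b),\qquad \ell^2_n(\omega):=x\,\rr_n(b,a).
\]
Thus $\ell^i_n$ is the lowest threshold that arm $i$ will face if it is
pulled repeatedly. We call $z>0$ a \emph{floor} of $\omega$ at horizon
$n$ if
\[
\Delta_n(\omega)\geq0\ \text{ and }\ z\leq x\wedge\ell_n^1(\omega),
\qquad\text{or}\qquad
\Delta_n(\omega)\leq0\ \text{ and }\ z\leq y\wedge\ell_n^2(\omega).
\]
This notion is symmetric in the arms. Finally, define
\[
D_z:=-\partial_a-z\partial_s,\qquad D_z^*:=\partial_b+z\partial_t .
\]
The first derivative removes observations of value $z$ from arm~1, and
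the second adds such observations to arm~2. We prove the following three
statements together.
\begin{itemize}
\item[$(A_n)$] The function $a\mapsto r_n(a,b)$ is non-decreasing on
$(0,b]$. Consequently, $r_n\leq1$ for $a\leq b$ and $r_n\geq1$ for
$a\geq b$.
\item[$(B_n)$] If $a\leq b$, then
$\rr_n(a,b)\geq\frac{b}{b+1}\big(1\wedge r_n(a,b)\big)$.
\item[$(C_n)$] If $z$ is a floor of $\omega$ at horizon $n$, then
$D_z\Delta_n\geq0$ and $D_z(U_n/W_n)\geq0$ at $\omega$.
\end{itemize}
By symmetry, $(C_n)$ implies the same inequalities with $D_z^*$ in place
of $D_z$. All three statements hold for $n=1$, because $D_zx=(x-z)/a$.

\subsection{Two first-passage functionals}\label{sec:F}

Let $Z_1f(\omega)=f(s,a+1;t,b)$ and $Z_2f(\omega)=f(s,a;t,b+1)$. These
operators describe a pull with reward zero. Define
\[
F_n:=(b+1)\Delta_n-t\partial_t\Delta_n,\qquad
G_n:=-(a+1)\Delta_n+s\partial_s\Delta_n .
\]
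By Lemma \ref{lem:reg}, $F_n>0$ on $\{\Delta_n\geq0\}$ and $G_n>0$ on
$\{\Delta_n\leq0\}$. Homogeneity gives
\begin{equation}\label{FG}
(a+b+1)\Delta_n=F_n-G_n .
\end{equation}
Throughout, $y_0:=t/(b+1)$ denotes the mean of arm~2 after a zero
reward. Then
\[
F_1=(b+1)(x-y_0),\qquad G_1=y+a(y-x).
\]

\begin{lemma}\label{lem:F}
For $n\geq2$ put $\Phi_n:=P_1\big(F_{n-1}\one_{\{\Delta_{n-1}>0\}}\big)$.
Then
\begin{align}
F_n&=\Phi_n-(b+1)Z_2\Delta_{n-1}^-,\label{Frec}\\
G_n&=P_2\big(G_{n-1}\one_{\{\Delta_{n-1}<0\}}\big)
-(a+1)Z_1\Delta_{n-1}^+,\label{Grec}\\
s\partial_sU_n&=(a+1)\big(U_n-Z_1\Delta_{n-1}^+\big),\label{Upow}\\
\Phi_n&=(a+b+1)U_n-(a+1)Z_1\Delta_{n-1}^+.\label{PhiU}
\end{align}
Moreover, $\Phi_n>0$, and $\Phi_n$ and $F_n$ are non-decreasing in $s$.
\end{lemma}

\begin{proof}
Differentiating \eqref{P} gives $s\partial_sP_1f=(a+1)(P_1f-Z_1f)$, and
hence \eqref{Upow}. In the same way,
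$(b+1-t\partial_t)W_n=(b+1)Z_2\Delta_{n-1}^-$. The operator
$b+1-t\partial_t$ commutes with $P_1$, so
\[
\Phi_n=(b+1-t\partial_t)U_n=(b+s\partial_s)U_n .
\]
This proves \eqref{Frec} and \eqref{PhiU}, and \eqref{Grec} follows by
symmetry. The last claim follows from \eqref{Frec} by induction, since
$P_1$ preserves monotonicity in $s$ and $Z_2\Delta^-_{n-1}$ is
non-increasing in $s$.
\end{proof}

When the last terms in \eqref{Frec} and \eqref{Grec} vanish, each of
these recursions involves pulls of one arm only, with killing when that
arm ceases to be optimal. We record a case in which this happens. If
$n\geq2$ and $(A_n)$, $(B_n)$ hold, then
\begin{equation}\label{zero}
\begin{split}
a\leq b,\ \Delta_n\leq0&\quad\Longrightarrow\quad Z_1\Delta_{n-1}^+=0,\\
a\geq b,\ \Delta_n\geq0&\quad\Longrightarrow\quad Z_2\Delta_{n-1}^-=0 .
\end{split}
\end{equation}
Indeed, in the first case the mean after a zero reward is
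\[
\frac{a}{a+1}\,x\leq\frac{b}{b+1}\,r_n(a,b)\,y\leq r_{n-1}(a+1,b)\,y .
\]
The second case is symmetric.

\subsection{An inequality for the gamma prior}\label{sec:gamma}

Let $\E_{s,a}$ denote expectation for a single arm with prior
$\pi_{s,a}$, and let
\[
X_k=\frac{s+\xi_1+\dots+\xi_k}{a+k}
\]
be its mean after $k$ pulls. With $\psi=\Gamma'/\Gamma$, put
$c(a):=\psi(a+1)-\log a$. The standard bounds $\psi(a)<\log a$ and
$\psi(a+1)\geq\log(a+\frac12)$ give
\begin{equation}\label{cbound}
\frac1{2a+1}\leq\log\Big(1+\frac1{2a}\Big)\leq c(a)<\frac1a .
\end{equation}
The next lemma measures the gain from reducing a weight. Its proof counts
sign changes, a device from total positivity \cite{K} which was used to
compare priors in \cite{Y}.

\begin{lemma}\label{lem:gain}
Let $z>0$, $s\geq za$, $0\leq\eps<a$ and $m\geq1$. Let
$Q\leq\tilde Q$ be measurable functions of $(\xi_1,\dots,\xi_m)$ with
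values in $[0,1]$. Assume that $Q$ is non-decreasing in each variable,
and that $\tilde Q=0$ whenever $s+\xi_1+\dots+\xi_m\leq z(a+m)$. Then
\[
\E_{s-\eps z,\,a-\eps}\big((X_m-z)\tilde Q\big)\geq
\exp\Big(\int_{a-\eps}^a c(u)\,du\Big)\,\E_{s,a}\big((X_m-z)Q\big).
\]
\end{lemma}

\begin{proof}
The sign of $X_m-z$ does not depend on $\eps$, so we may assume
$\tilde Q=Q$. By scaling we may take $z=1$. Since $X_m$ is the posterior
mean of $1/\theta$,
\[
\E_{s,a}\big((X_m-1)Q\big)=\int_0^\infty(1/\theta-1)\,q(\theta)\,
\pi_{s,a}(\theta)\,d\theta ,
\]
where $q(\theta)=\E(Q\,|\,\theta)$ is non-increasing. Such a $q$ is a
non-negative mixture of indicators of intervals $(0,v)$,
$0<v\leq\infty$. It therefore suffices to show, for all $s\geq a>0$ and
all $v$, that
\[
I(v):=\big(D_1-c(a)\big)\int_0^v(1/\theta-1)\,\pi_{s,a}(\theta)\,d\theta
\geq0 .
\]

With $\phi(\theta)=\theta-\log\theta$ we have
\[
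I'(v)=(1/v-1)\big(\phi(v)-\E_{s,a}\phi(\theta)-c(a)\big)\pi_{s,a}(v).
\]
The function $\phi$ is convex, has its minimum at $1$, and tends to
infinity at both ends. Hence $I'$ has the successive signs $+,-,+,-$,
with the middle change at $v=1$. Consequently, the minimum of $I$ is one
of $I(0)$, $I(1)$, $I(\infty)$. Here $I(0)=0$ and
$I(\infty)=(1/a-c(a))(s-a)/a\geq0$.

It remains to consider $v=1$. Let $f_a(u)=u^{a-1}{\rm e}^{-u}/\Gamma(a)$
and
\[
g(s,a):=\int_0^s(s-u)f_a(u)\,du
=a\int_0^1(1/\theta-1)\,\pi_{s,a}(\theta)\,d\theta .
\]
Put $\kappa=1/a-c(a)=\log a-\psi(a)>0$. Then $aI(1)=-J(s)$, where
\[
J(s):=(\partial_a+\partial_s-\kappa)g(s,a).
\]
We have
\[
g(a,a)=\frac{a^a{\rm e}^{-a}}{\Gamma(a)},\qquad
\partial_sg(a,a)=g(a,a)\int_0^1\big(\theta{\rm e}^{1-\theta}\big)^a\,
\frac{d\theta}{\theta}.
\]
The first expression has logarithmic derivative $\kappa$, and the last
integral decreases in $a$. Thus $J(a)=0$ and $J'(a)\leq0$. Furthermore,
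$J'(\infty)=-\kappa<0$ and
\[
J''(s)=f_a(s)\Big(\log\frac sa+\frac{a-1}{s}-1\Big).
\]
The bracket increases on $[a,\infty)$, so on that interval $J'$ is at
most the larger of its two boundary values. Hence $J'\leq0$ and
$J\leq0$ on $[a,\infty)$, as required.
\end{proof}

\subsection{A lower bound for later thresholds}\label{sec:floor}

From now on we fix $n\geq2$ and assume that $(A_j)$, $(B_j)$ and $(C_j)$
hold for all $j<n$. In particular,
\begin{equation}\label{ell}
\ell^1_n=y\ \text{ if }a\geq b,\qquad \ell^2_n=x\ \text{ if }a\leq b .
\end{equation}

\begin{proposition}\label{prop:B}
Statement $(B_n)$ holds.
\end{proposition}

\begin{proof}
Fix $a\leq b$ and $y>0$. Choose $k$ attaining the minimum in
$\rr_n(a,b)$, and put $z=y\,r_{n-k}(a+k,b)$. If $z\geq y_0$ there is
nothing to prove. Assume $z<y_0$ and put
\[
x:=\frac{b+1}{b}\,z<y,\qquad \omega:=[x,a;y,b],\qquad
\omega^*:=[z,a+k;y,b].
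\]
It suffices to show $\Delta_n(\omega)\geq0$. Since $r_{n-k}(a+k,b)<1$, we
have $a+k<b$ and $m:=n-k-1\geq1$. As $\Delta_{n-k}(\omega^*)=0$, identity
\eqref{FG} reduces the claim to the two inequalities
\begin{equation}\label{two}
G_n(\omega)\leq G_{n-k}(\omega^*),\qquad
F_n(\omega)\geq F_{n-k}(\omega^*).
\end{equation}

\smallskip\noindent\emph{The inequality for $G$.}
First, for $j\leq n$, $b'\geq a$ and $Y\geq x$,
\begin{equation}\label{Gup}
G_j[x,a;Y,b']\leq Y+a(Y-x).
\end{equation}
This follows from \eqref{Grec} by induction on $j$. Indeed, the next mean
$Y'$ of arm~2 has expectation $Y$. It satisfies $Y'\geq ax/(a+1)$, so
$Y'+a(Y'-x)\geq0$. Finally, $Y'>x$ on $\{\Delta_{j-1}<0\}$ by
$(A_{j-1})$.

Next we show, by downward induction on $j=m,\dots,0$, that
\begin{equation}\label{Gcomp}
G_{n-j}[x,a;Y,b+j]\leq G_{n-k-j}[z,a+k;Y,b+j]
\end{equation}
whenever $Y\geq x$ and $\Delta_{n-k-j}[z,a+k;Y,b+j]\leq0$. For $j=m$ the
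right side is $Y+(a+k)(Y-z)$, and \eqref{Gup} applies. For $j<m$, expand
both sides by \eqref{Grec}. We drop the subtracted term on the left. On
the right it vanishes by \eqref{zero}. With $i=j+1\leq m$, statements
$(A_{n-i})$ and $(B_{n-i})$ give
\[
r_{n-k-i}(a+k,b+i)\geq\frac b{b+1}\,r_{n-i}(a,b+i).
\]
Hence $\Delta_{n-i}[x,a;Y',b+i]<0$ implies both $Y'>x$ and
$\Delta_{n-k-i}[z,a+k;Y',b+i]<0$. Since $G>0$ where $\Delta<0$, this
completes the induction. The case $j=0$, $Y=y$ of \eqref{Gcomp} is the
first inequality in \eqref{two}.

\smallskip\noindent\emph{The inequality for $F$.}
For $1\leq i\leq k$ we have $y\,r_{n-i}(a+i,b)\leq x$. This is clear for
$i=k$, and follows from $(A_{n-i})$ and $(B_{n-i})$ for $i<k$. Similarly,
for $0\leq i<k$,
\begin{align*}
y_0\,r_{n-i-1}(a+i,b+1)
&\leq\frac{b+2}{b+1}\,y_0\,r_{n-k}(a+k-1,b+1)\\
&\leq\frac{b+2}{b+1}\,y_0\,r_{n-k}(a+k,b+1)
\leq\frac{b+2}{b+1}\,z\leq x .
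\end{align*}
The first step uses $(A_{n-i-1})$ and $(B_{n-i-1})$, and is trivial if
$i=k-1$. The second uses $(A_{n-k})$. The third holds because
$\partial_b\Delta_{n-k}\geq0$, so that
$Z_2\Delta_{n-k}(\omega^*)\geq0$.

Thus, during the first $k$ pulls of arm~1 and as long as its mean stays
above $x$, the arm remains strictly optimal and the subtracted terms in
\eqref{Frec} vanish. Iterating \eqref{Frec} $k$ times, we get
\begin{equation}\label{Flow}
F_n(\omega)\geq\E_{ax,a}\big(F_{n-k}[X_k,a+k;y,b]\,;\,
X_1,\dots,X_k>x\big).
\end{equation}

Define functions of the mean $X$ and the weight $a'$ of arm~1 by
\[
h_0(X,a')=X-z,\qquad h_{j+1}=P_1\big(h_j\one_{\{X>z\}}\big).
\]
For $j\geq1$ they are positive and non-decreasing in $X$. We claim that,
for $1\leq j\leq m$ and $a'=a+n-j-1$, the ratio
\begin{equation}\label{ratio}
F_{j+1}[X,a';y,b]\big/h_j(X,a')\quad\text{is non-decreasing in }X>0 .
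\end{equation}
At weight $a'+1$ the function $F_j\one_{\{\Delta_j>0\}}$ vanishes for
$X\leq z$, by the choice of $k$. Its ratio to $h_{j-1}$ is non-decreasing
for $X>z$. For $j=1$ this holds because $z<y_0$, and for $j>1$ it holds
by induction. By \eqref{P}, $\Phi_{j+1}/h_j$ is an average of this ratio,
with respect to a fixed measure, over a half-line whose left endpoint is
non-decreasing in $X$. So $\Phi_{j+1}/h_j$ is non-decreasing. Since
$Z_2\Delta_j^-/h_j$ is non-increasing, \eqref{ratio} follows from
\eqref{Frec}.

Applying \eqref{ratio} with $j=m$ in \eqref{Flow} gives
\[
F_n(\omega)\geq\frac{F_{n-k}(\omega^*)}{h_m(z,a+k)}\,
\E_{ax,a}\big(h_m(X_k,a+k)\,;\,X_1,\dots,X_k>x\big).
\]
The sequence of means started from $x$ has the law of $x/z$ times the
sequence started from $z$. Therefore the last expectation is at least
$h_{m+k}(z,a)$. Finally,
\[
h_{m+k}(z,a)\geq h_m(z,a)\geq h_m(z,a+k).
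\]
The first inequality holds because
$(X_j-z)\one_{\{X_1,\dots,X_j>z\}}$ is a submartingale. The second is
Lemma \ref{lem:gain}, applied at weight $a+k$ with $\eps=k$ and with
$Q=\tilde Q$ the indicator of $\{\xi_1+\dots+\xi_j>jz$ for
$1\leq j\leq m\}$. This proves \eqref{two}.
\end{proof}

\subsection{Changing the weights}\label{sec:weights}

For a given $z>0$ and a state $\omega=(s,a;t,b)$, consider the two
perturbations
\[
\omega^\eps=(s-\eps z,a-\eps;t,b)\qquad\text{and}\qquad
\omega^\eps=(s,a;t+\eps z,b+\eps).
\]
We call them removal and addition. They are generated by $D_z$ and
$D_z^*$, respectively.

\begin{lemma}\label{lem:pers}
Fix $\omega=(s,a;t,b)$ and $0<z<\ell_n^1(\omega)$. For either
perturbation there is $\eps_0>0$ with the following property. Let
$1\leq j<n$, and let $\nu=(u,a+n-j;t,b)$ be any state with
$\Delta_j(\nu)>0$. Then, for $0\leq\eps\leq\eps_0$,
\[
\Delta_j(\nu^\eps)>0,\qquad
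\frac{U_j}{W_j}(\nu^\eps)\geq\frac{U_j}{W_j}(\nu),
\]
and, if $j\geq2$,
$Z_2\Delta^-_{j-1}(\nu^\eps)\leq Z_2\Delta_{j-1}^-(\nu)$.
\end{lemma}

\begin{proof}
By continuity, choose $\eps_0<a$ such that $z<\ell^1_n(\omega^\eps)$ for
$0\leq\eps\leq\eps_0$. Suppose that $\Delta_j(\nu^\eps)>0$ for some such
$\eps$. By the definition of $\ell_n^1$, both the mean $X$ of arm~1 in
$\nu^\eps$ and $\ell^1_j(\nu^\eps)$ exceed $z$. Thus $z$ is a floor of
$\nu^\eps$ at horizon $j$. By $(C_j)$, the functions $\Delta_j$ and
$U_j/W_j$ have non-negative derivatives in $\eps$ as long as
$\Delta_j>0$. This proves the first two claims.

For the third, suppose that $Z_2\Delta_{j-1}(\nu^\eps)<0$. By
\eqref{zero}, arm~1 has the smaller weight in $\nu^\eps$. Consider the
state reached from $\nu^\eps$ by a zero reward on arm~2. There the mean
of arm~2 exceeds $X$ by $(A_{j-1})$, and $\ell^2_{j-1}=X$. So $z$ is a
floor of this state at horizon $j-1$. By $(C_{j-1})$, the derivative of
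$Z_2\Delta_{j-1}(\nu^\eps)$ in $\eps$ is non-negative wherever this
function is negative. The claim follows.
\end{proof}

\begin{proposition}\label{prop:four}
The following inequalities hold at $\omega=[x,a;y,b]$.
\begin{enumerate}[(i)]
\item If $0<z\leq x\wedge\ell_n^1$, then $D_zU_n\geq c(a)U_n$.
\item If $0<z\leq\ell_n^2$, then $D_zW_n\leq0$.
\item If $a\leq b$, $\Delta_n\leq0$ and $0<z\leq x\leq y$, then
$D_zU_n>0$.
\item If $a\geq b$, $\Delta_n\geq0$ and $0<z\leq y\leq x$, then
$D_zW_n\leq c(a)W_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By continuity in $z$, assume $z<\ell_n^1\leq y$. Let $\omega_k$ be
the state after $k$ pulls of arm~1. Iterating
$\Delta_j^+=U_j(1-W_j/U_j)^+$ gives
$U_n(\omega)=\E_{s,a}((X_{n-1}-z)Q)$, where
\[
Q=\frac{X_{n-1}-y}{X_{n-1}-z}\,\one_{\{X_{n-1}>y\}}
\prod_{k=1}^{n-2}\Big(1-\frac{W_{n-k}}{U_{n-k}}(\omega_k)\Big)^+ .
\]
Each factor lies in $[0,1]$ and is non-decreasing in the rewards. For
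fixed rewards, a small removal does not decrease any factor. For the
product this is Lemma \ref{lem:pers}. For the first factor it holds
because removal increases a mean which exceeds $z$. Lemma
\ref{lem:gain} now gives
$U_n(\omega^\eps)\geq U_n(\omega)\exp\int_{a-\eps}^ac$, and (i) follows.

\smallskip
(ii) We have
$D_zW_n=-P_2\big(\one_{\{\Delta_{n-1}<0\}}D_z\Delta_{n-1}\big)$. At every
state reached by a pull of arm~2 at which $\Delta_{n-1}<0$, both the mean
of arm~2 and $\ell^2_{n-1}$ are at least $\ell^2_n(\omega)$. Hence $z$ is
a floor there, and $(C_{n-1})$ applies.

\smallskip
(iii) Since $\partial_sU_n>0$, it suffices to prove $D_xU_n>0$. By
Proposition \ref{prop:B} and the assumptions,
\begin{equation}\label{gap}
\frac{a}{a+1}\,x\leq\frac b{b+1}\,x\leq\ell^1_n\wedge y_0 .
\end{equation}
Choose now any $0<z<xb/(b+1)$, and put $\bar\omega=[z,a;y,b]$. By
\eqref{gap},
\begin{equation}\label{nozero}
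Z_1\Delta^+_{n-1}[X,a;y,b]=0\qquad\text{for all }X\leq x .
\end{equation}

We first estimate the gain at $\bar\omega$. For $j\geq2$ put
\[
\sigma_j=\Big(1-\frac{(b+1)Z_2\Delta^-_{j-1}}{\Phi_j}\Big)
\one_{\{\Delta_j>0\}} .
\]
By Lemma \ref{lem:F}, $F_j\one_{\{\Delta_j>0\}}=\sigma_j\Phi_j$, and
$\sigma_j$ takes values in $[0,1]$ and is non-decreasing in $s$. Let
$2\leq j\leq n$, and let $\nu=(u,a';t,b)$ with $a'=a+n-j$ and
$u\geq za'$. Write $\nu_k$ for the state after $k$ pulls of arm~1. Then
$\Phi_j(\nu)=(b+1)\E_{u,a'}((X_{j-1}-z)Q)$, where
\[
Q=\frac{X_{j-1}-y_0}{X_{j-1}-z}\,\one_{\{X_{j-1}>y\}}
\prod_{k=1}^{j-2}\sigma_{j-k}(\nu_k).
\]
Since $z<y_0$, this $Q$ lies in $[0,1]$ and is non-decreasing in the
rewards. We claim that, under removal with $\eps\leq\eps_0$,
\begin{equation}\label{Phigain}
\Phi_j(\nu^\eps)\geq\Phi_j(\nu)\exp\int_{a'-\eps}^{a'}c .
\end{equation}
Assume this for all smaller $j$. Together with Lemma \ref{lem:pers}, it
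shows that removal does not decrease any $\sigma_{j-k}(\nu_k)$. Nor does
it decrease the first factor of $Q$. Lemma \ref{lem:gain} then gives
\eqref{Phigain}.

By \eqref{PhiU}, $(a+b+1)U_n\geq\Phi_n$ at every state, with equality at
$\bar\omega$ by \eqref{nozero}. Hence \eqref{Phigain} for $j=n$ yields
\begin{equation}\label{bargain}
D_z\log U_n(\bar\omega)\geq c(a)+\frac1{a+b+1}.
\end{equation}
Next, \eqref{Upow} shows that, for all $\alpha>0$,
\[
\log U_n[x,\alpha;y,b]-\log U_n[z,\alpha;y,b]\leq(\alpha+1)\log(x/z).
\]
By \eqref{nozero} equality holds at $\alpha=a$, so the derivatives in
$\alpha$ agree there. That is,
\[
D_x\log U_n(\omega)=D_z\log U_n(\bar\omega)-\log(x/z).
\]
Using \eqref{bargain} and letting $z\uparrow xb/(b+1)$, we obtain
\[
D_x\log U_n(\omega)\geq c(a)+\frac1{a+b+1}-\log\Big(1+\frac1b\Big).
\]
The right side increases in $b$. At $b=a$, by \eqref{cbound}, it is at
least
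\[
\frac1{2a+1}-\log\Big(1+\frac1{2a+1}\Big)>0 .
\]

\smallskip
(iv) Since $\partial_sW_n\leq0$, it suffices to consider $z=y$.
Interchanging the arms, we have to prove that
\begin{equation}\label{mirror}
D_x^*\log U_n(\omega)\geq-c(b)\qquad
\text{if }a\leq b,\ \Delta_n\leq0,\ x\leq y .
\end{equation}
Thus \eqref{gap} and \eqref{nozero} hold again. Choose $0<z<xb/(b+1)$ and
consider addition. We claim that, for the states $\nu$ of Lemma
\ref{lem:pers},
\[
\frac{F_j(\nu^\eps)}{b+\eps+1}\geq\frac{F_j(\nu)}{b+1}.
\]
For $j=1$ the quotient is $X-y_0$, where $X$ is the mean of arm~1, and
addition decreases $y_0$ because $z<y_0$. The induction step follows from
\eqref{Frec} and Lemma \ref{lem:pers}, as addition does not change the
kernel in \eqref{P}. Applying $P_1$ once more, we get
$\Phi_n(\omega^\eps)/(b+\eps+1)\geq\Phi_n(\omega)/(b+1)$. As in (iii),
\eqref{PhiU} and \eqref{nozero} give
\[
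D_z^*\log U_n(\omega)\geq\frac1{b+1}-\frac1{a+b+1}.
\]
By \eqref{Upow}, \eqref{nozero} and homogeneity,
$\partial_t\log U_n(\omega)=-a/t$. We have
$D_x^*=D_z^*+(x-z)\partial_t$ and $t\geq bx$. Letting
$z\uparrow xb/(b+1)$, we find
\[
D_x^*\log U_n(\omega)\geq\frac1{b+1}-\frac1{a+b+1}-\frac a{b(b+1)} .
\]
The right side decreases in $a$ and equals $-1/(2b+1)$ at $a=b$. Now
\eqref{mirror} follows from \eqref{cbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We complete the induction. Statement $(B_n)$ is Proposition
\ref{prop:B}.

For $(A_n)$, fix $b$ and $x\leq y$, and put $f(a)=\Delta_n[x,a;y,b]$ for
$0<a\leq b$. By \eqref{ell} and Proposition \ref{prop:four}(ii), (iii),
\[
f'(a)=-D_x\Delta_n<0\qquad\text{whenever }f(a)\leq0 .
\]
Therefore $f(a')\geq0$ implies $f(a)>0$ for all $a<a'\leq b$. Taking
$x=y$ and $a'=b$ shows that $r_n(a,b)<1$ for $a<b$. Taking then
$x=r_n(a',b)y$ shows that $r_n(a,b)<r_n(a',b)$. This proves $(A_n)$ with
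strict monotonicity.

For $(C_n)$, let first $\Delta_n\geq0$ and $z\leq x\wedge\ell^1_n$. Then
$D_zU_n\geq c(a)U_n$ by (i). Also $D_zW_n\leq c(a)W_n$. If $a\leq b$ this
follows from (ii) and \eqref{ell}. If $a\geq b$ it follows from (iv),
since then $z\leq y\leq x$ by \eqref{ell} and $(A_n)$. Hence
$D_z\Delta_n\geq c(a)\Delta_n\geq0$ and $D_z(U_n/W_n)\geq0$.

Let next $\Delta_n\leq0$ and $z\leq y\wedge\ell^2_n$, so that also
$z\leq x$. Then $D_zW_n\leq0$ by (ii). Also $D_zU_n\geq0$. If $a\geq b$
this follows from (i) and \eqref{ell}. If $a\leq b$ it follows from
(iii), since then $x\leq y$ by $(A_n)$. This proves $(C_n)$, and hence
parts (a) and (c) for every $n$.

For (b), fix $a$ and $x$, and let $t(b)=bx/r_n(a,b)$ for $b\geq a$. At
the state $(ax,a;t(b),b)$ we have $\Delta_n=0$, and $x$ is a floor. Thus
\[
0\leq D_x^*\Delta_n=(x-t'(b))\,\partial_t\Delta_n .
\]
Since $\partial_t\Delta_n<0$, we get $t'(b)\geq x$, which is (b).
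\end{proof}

\begin{remark}
Lemma \ref{lem:F} depends on the fact that the kernel \eqref{P} is the
Green kernel of a first-order differential operator, and \eqref{FG}
depends on scale invariance. Bernoulli rewards have neither property, and
we make no claim about that case. We also do not decide whether the
factor $b/(b+1)$ in Theorem \ref{thm:main}(c) can be replaced by one.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Life testing with a common prior}

Suppose that $n$ components are used one after another, that each is
bought from one of two suppliers, and that the expected total lifetime is
to be maximized. The lifetimes are exponential, and both suppliers start
with the prior $\pi_{s,a}$. Let $n_i$ components from supplier $i$ have
been used so far, with total lifetime $S_i$. If
\[
n_1<n_2\qquad\text{and}\qquad\frac{s+S_1}{a+n_1}\geq\frac{s+S_2}{a+n_2},
\]
then by Theorem \ref{thm:main}(a) it is optimal to buy the next component
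from supplier~1. If at least two components remain to be bought, this is
the only optimal choice.

\subsection{Two pulls}

Let $n=2$ and $a\leq b$, and put $e(a)=a^a/(a+1)^{a+1}$. For
$r=x/y\leq1$, formula \eqref{P} gives $U_2=y\,e(a)r^{a+1}$ and
\[
W_2=\begin{cases}
y\,e(b)\,r^{-b},&r\geq b/(b+1),\\
y\,(1-r),&r\leq b/(b+1).
\end{cases}
\]
Hence
\[
r_2(a,b)=\big(e(b)/e(a)\big)^{1/(a+b+1)}
\]
if this number is at least $b/(b+1)$. Otherwise $r_2(a,b)$ is the root in
$(0,1)$ of $e(a)r^{a+1}=1-r$. For instance,
$r_2(1,2)=(16/27)^{1/4}\approx0.877$. So with only two pulls, an arm of
weight one is preferred to an arm of weight two even when its mean is
twelve percent lower.

\subsection{A first-passage equation for the threshold}

Let $n\geq2$ and $a\leq b$, and suppose that $r_n(a,b)$ and $\rr_n(a,b)$
are both at least $b/(b+1)$. By continuity, this is so for fixed $n$ and
$b$ when $a$ is close to $b$. Start at a state with $\Delta_n=0$ and
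follow either arm as long as it remains optimal. The subtracted terms in
\eqref{Grec} vanish by \eqref{zero}. Those in \eqref{Frec} vanish by
Theorem \ref{thm:main}(a) while arm~1 has the smaller weight, because its
mean is at least $y_0$. Afterwards they vanish by \eqref{zero}.

Let $X_k$ and $Y_k$ be the means of the arms after $k$ pulls. By
\eqref{FG}, at $x=r_n(a,b)y$ we have
\begin{align*}
&\E_{ax,a}\Big((b+1)X_{n-1}-by\,;\ X_k>y\,r_{n-k}(a+k,b)
\text{ for }1\leq k<n\Big)\\
&\quad=\E_{by,b}\Big((a+1)Y_{n-1}-ax\,;\ Y_k>x\,r_{n-k}(b+k,a)
\text{ for }1\leq k<n\Big).
\end{align*}
Each side involves only one arm and the thresholds for shorter horizons.

\end{document}
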